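\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\syz}{Syz}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\ext}{Ext}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sym}{Sym}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
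\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\begin{document}
\title{Prescribing the Frobenius Betti numbers of a finite length module}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 13D02; Secondary: 13A35, 13D40}
\keywords{Frobenius Betti numbers, projective dimension, finite length modules, varieties of complexes}

\begin{abstract}
Let $M$ be a module of finite length over a $d$-dimensional local ring $R$ of characteristic $p>0$. De Stefani, Huneke and N\'u\~nez-Betancourt asked which vanishing conditions on the Frobenius Betti numbers $\beta_i^F(M,R)$ force $\pd_RM<\infty$. Aberbach and Sarkar proved that $d+1$ consecutive zeros suffice, and that $d$ suffice when $R$ is formally equidimensional of positive depth.

We settle the question for every finite set of indices over rings of positive depth: the set forces finite projective dimension if and only if it contains $d$ consecutive integers. The same answer holds for reduced rings and for domains. Sufficiency comes from an explicit lower bound for any $d$ consecutive Frobenius Betti numbers, valid in every local ring. For necessity we show that, when $d\ge2$, every finite sequence of nonnegative rational numbers with positive first term and without $d$ consecutive zeros is proportional to the initial Frobenius Betti numbers of a module of infinite projective dimension. If the sequence does not have $d-1$ consecutive zeros, the ring can be taken to be a domain essentially of finite type over a field.
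\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of characteristic $p>0$ and dimension $d\ge1$, and let $M$ be an $R$-module of finite length with free resolution $G_\bullet$. Write $\lambda$ for length and $F^e$ for the $e$th iterate of the Frobenius functor. The Frobenius Betti numbers of $M$ are
$$\beta_i^F(M,R)=\lim_{e\to\infty}\frac{\lambda(H_i(F^e(G_\bullet)))}{p^{ed}}.$$
By a theorem of Peskine and Szpiro \cite{PS}, they vanish for all $i>0$ when $\pd_RM<\infty$. De Stefani, Huneke and N\'u\~nez-Betancourt \cite{SHB} asked for converses. We consider the following form of their question.

\begin{question}\label{main question}
For which sets $Z$ of positive integers does the vanishing of $\beta_i^F(M,R)$ for all $i\in Z$ imply that $\pd_RM<\infty$?
\end{question}

One index is enough when $R$ is a complete intersection (Miller \cite{Mi}), or is Cohen--Macaulay of dimension one \cite{SHB}. The closest earlier work is that of Aberbach and Sarkar \cite[Corollaries 3.3 and 3.8]{AS}. Using phantom homology, they proved that $d+1$ consecutive indices are enough in any ring, and that $d$ are enough in a formally equidimensional ring of positive depth. Criteria in terms of consecutive vanishing of $\tor_i^R(M,{}^e\!R)$ appear in \cite{KL} and \cite{FM}, and Dao, Li and Miller \cite{DLM} showed that one such vanishing is not enough over Gorenstein rings. These results do not say whether the indices have to be consecutive. They leave open, for instance, whether a sufficiently large number of scattered zeros would do.

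We first replace the two criteria of \cite{AS} by a single inequality. Theorem~\ref{inequality} states that in any $R$, with multiplicity $e(R)$, and for any $i\ge1$,
$$\sum_{j=1}^d\binom dj\beta^F_{i-j}(M,R)\ \ge\ \frac{e(R)}{d^d}\,\rk\syz_iM .$$
So equidimensionality is not needed, and the Frobenius Betti numbers need only be smaller than $e(R)/(2d)^d$.

Our main result, Theorem~\ref{realization}, shows that nothing else constrains a finite sequence of Frobenius Betti numbers up to scale. Let $d\ge2$, and let $b_0,\dots,b_n$ be nonnegative rational numbers with $b_0>0$ and without $d$ consecutive zeros. We construct a reduced $d$-dimensional ring $R$ and a finite length module $M$ of infinite projective dimension such that $(\beta_i^F(M,R))_{i\le n}$ is a positive multiple of $(b_i)_{i\le n}$. This answers Question~\ref{main question} for finite sets over rings of positive depth: $Z$ must contain $d$ consecutive integers (Corollary~\ref{answer}). The rings in this construction have components of dimension one. When the sequence does not have $d-1$ consecutive zeros we can remove them, and obtain a domain essentially of finite type over a field. For example, for every $m$ there is such a domain of dimension three with a module of infinite projective dimension satisfying $\beta^F_1=\beta^F_3=\dots=\beta^F_{2m+1}=0$. We do not settle Question~\ref{main question} for infinite sets, for Cohen--Macaulay rings, or in depth zero; see Question~\ref{open}.

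The construction starts from a complex over a polynomial ring whose homology has the desired lengths. We enlarge the ring, and then pass to a subring of finite codimension over which the complex is exact. Frobenius Betti numbers do not see the second step. Section~\ref{exact} develops the tools for finding the subring. We kill cycles by adjoining generic solutions, as in Hochster's modifications \cite{Ho}, and we work with modules over the ring of a generic complex, as Heitmann did in his counterexample to rigidity \cite{He}. The main new point is Proposition~\ref{cancel}, which lets us stop modifying after finitely many steps.

\section{Brief background on Frobenius and on varieties of complexes}\label{background}

We write $q=p^e$. Applying $F^e$ to a complex of free modules raises the entries of its matrices to the $q$th power. Let $G_\bullet$ be a left complex of finitely generated free modules with finite length homology over a $d$-dimensional local ring. Seibert \cite{Sei} proved that $\lim\lambda(H_i(F^e(G_\bullet)\otimes N))/q^d$ exists for each finitely generated $N$, is additive on short exact sequences, and is zero if $\dim N<d$. Roberts \cite[Theorem 7.3.3]{Ro} proved that $\lambda(H_i(F^e(G_\bullet)))=o(q^d)$ for $i>0$ if $G_\bullet$ has length $d$.

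From now on $k$ is an algebraically closed field of characteristic $p$. Given positive integers $n$ and $r$, put
$$r_0=0,\qquad r_i=2^ir\quad(i\ge1),\qquad W_i=k^{r_i+r_{i+1}}\quad(0\le i\le n+2).$$
Let $X$ be the variety of complexes $\sigma=(\sigma_i:W_i\to W_{i-1})_{1\le i\le n+2}$ with $\rk\sigma_i\le r_i$. It is irreducible and normal, by De Concini and Strickland \cite{DS}. Let $X^\circ$ be the open set where $\rk\sigma_i=r_i$ for all $i$. The group $\prod GL(W_i)$ acts transitively on $X^\circ$. For $\sigma\in X^\circ$ and $0\le i\le n+1$, the space $Z_i(\sigma)=\ker\sigma_i=\im\sigma_{i+1}$ has dimension $r_{i+1}$; here $\sigma_0=0$.

Let $U$ be the coordinate ring of $X$ with its standard grading, $\nn$ its homogeneous maximal ideal, and $(W_\bullet\otimes U,\phi_\bullet)$ the generic complex. A complex with terms $W_i\otimes B$ and ranks at most $r_i$ over a reduced $k$-algebra $B$ makes $B$ a $U$-algebra.

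\begin{definition}
For a $U$-module $N$, put $\cH_i(N)=H_i(W_\bullet\otimes N,\phi_\bullet)$. We call $N$ exact if $\cH_i(N)=0$ for $1\le i\le n$. If $N$ is graded, the elements of $W_i\otimes N_a$ are said to have degree $a$.
\end{definition}

We use Kempf's desingularization $\widetilde X$ of $X$ \cite{Ke}. Its points are the complexes $\sigma$ together with subspaces $\cR_i\subseteq W_i$ of dimension $r_{i+1}$ such that $\sigma_i(\cR_i)=0$ and $\im\sigma_i\subseteq\cR_{i-1}$. We regard $\cR_i$ and $\cQ_i=W_i/\cR_i$ as vector bundles. Then $\widetilde X$ is the total space of $\bigoplus_i\Hom(\cQ_i,\cR_{i-1})$ over a product $\mathbb G$ of Grassmannians, and $\phi_i$ factors through a generic square matrix $\psi_i:\cQ_i\to\cR_{i-1}$ of size $r_i$. The map $\widetilde X\to X$ is projective and is an isomorphism over $X^\circ$. Hence $U=H^0(\widetilde X,\cO)$, graded by the degree in the $\psi_i$. Put $C_j=H^0(\widetilde X,\cR_j^*)$ for $2\le j\le n+1$, graded in the same way.

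\begin{lemma}\label{kempf}
Let $\cV$ be $\cO$ or $\cR_j^*$. Then $H^1(\widetilde X,\cR_i\otimes\cV)=0$ and $H^1(\widetilde X,\cQ_i^*)=0$ for $1\le i\le n+2$.
\end{lemma}

\begin{proof}
The direct image of $\cV$ on $\mathbb G$ is $\cV\otimes\bigotimes_t\sym(\cQ_t\otimes\cR_{t-1}^*)$, and $\cR_0$ is trivial. By the characteristic-free Cauchy and Pieri filtrations (\cite[Section 2.3]{We}, \cite{Bo}), each graded piece is filtered by products of Schur functors $\bigotimes_{t\ge1} S_{\alpha_t}\cQ_t\otimes S_{\gamma_t}\cR_t^*$. Such a product is the derived direct image of a line bundle with dominant weight $\nu$ on the product of the full flag varieties. There $\cR_i$ and $\cQ_i^*$ are filtered by line bundles whose weights are $\pm\epsilon$, with $\epsilon$ a coordinate vector. Each weight $\nu\pm\epsilon$ is either dominant or pairs to $-1$ with a simple coroot. The corresponding line bundle has no higher cohomology in the first case, by Kempf's vanishing theorem, and no cohomology at all in the second \cite[II.4.5 and II.5.4(a)]{Ja}.
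\end{proof}

\begin{lemma}\label{stable}
The following hold in all degrees less than $r$.
\begin{enumerate}
\item $\cH_i(U)=0$ for $1\le i\le n$, and $\cH_i(C_j)=0$ for $1\le i<j$.
\item The sequence $W_{j-1}^*\otimes U(-1)\xrightarrow{\phi_j^*}W_j^*\otimes U\to C_j\to0$ is exact.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\cV$ be $\cO$ or $\cR_j^*$, respectively. Since $\psi_i$ is injective, a cycle $z$ at the $i$th spot is a section of $\cR_i\otimes\cV$. Suppose it has degree less than $r$. Let $\Delta$ be the locus where $\psi_{i+1}$ has corank one. It is smooth and dense in the divisor $\det\psi_{i+1}=0$, and near $\Delta$ the sheaf $\coker\psi_{i+1}$ is a line bundle $\mathcal K$ on $\Delta$. Let $\bar z$ be the image of $z$ in $\mathcal K\otimes\cV$.

Consider a point of $\Delta$ with $\det\psi_i=0$. There is a space $\cR^+$ with $\cR_i\subset\cR^+\subseteq\ker\sigma_i$ and $\dim\cR^+/\cR_i=1$. Let $\cR_i$ vary between $\im\sigma_{i+1}$ and $\cR^+$, keeping $\sigma$ and the other subspaces fixed. This gives a projective line in $\Delta$ through our point, on which $\mathcal K=\cR_i/\im\sigma_{i+1}\cong\cO(-1)$ and $\cV$ is trivial. So $\bar z$ vanishes at the point. With all other data fixed, $\bar z$ is therefore a polynomial in $\psi_i$ divisible by $\det\psi_i$. Its degree is less than $r_i$, so $\bar z=0$.

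It follows that the rational section $\psi_{i+1}^{-1}z$ of $\cQ_{i+1}\otimes\cV$ is regular in codimension one, hence regular. By Lemma~\ref{kempf} it lifts to a section of $W_{i+1}\otimes\cV$. Thus $z$ is a boundary.

(2) By Lemma~\ref{kempf}, $W_j^*\otimes U\to C_j$ is onto with kernel $H^0(\cQ_j^*)$, and $W_{j-1}^*\otimes U\to H^0(\cR_{j-1}^*)$ is onto. We must show that a section of $\cQ_j^*$ of degree less than $r$ lies in the image of $\psi_j^*$. On the locus where $\psi_j$ has corank one, $\coker\psi_j^*$ is the line bundle $(\ker\sigma_j/\cR_j)^*$. At a point of this locus with $\det\psi_{j+1}=0$, choose a hyperplane $\cR^-\subset\cR_j$ containing $\im\sigma_{j+1}$, and let $\cR_j$ vary between $\cR^-$ and $\ker\sigma_j$. On this projective line the line bundle is $\cO(-1)$. We conclude as in (1), using divisibility by $\det\psi_{j+1}$.
\end{proof}

\section{Finite length modules with small Frobenius Betti numbers}

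Let $M$ have finite length and minimal free resolution $(G_\bullet,\partial_\bullet)$. The resolution is split exact on the punctured spectrum. So $\syz_iM=\im\partial_i$ is locally free there, of constant rank $\sum_{j<i}(-1)^{i-1-j}\rk G_j$. We set $\beta_j^F(M,R)=0$ for $j<0$.

\begin{theorem}\label{inequality}
Let $(R,\mm)$ be a local ring of characteristic $p>0$ and dimension $d\ge1$, and let $M$ be an $R$-module of finite length. Then for every $i\ge1$,
$$\sum_{j=1}^d\binom dj\beta^F_{i-j}(M,R)\ \ge\ \frac{e(R)}{d^d}\,\rk\syz_iM .$$
\end{theorem}

\begin{proof}
We may assume that the residue field is infinite. Let $\underline x=x_1,\dots,x_d$ generate a reduction of $\mm$, and choose $c$ with $\mm^q\subseteq(\underline x)^{q-c}$ for all $q\ge c$. For $e\gg0$, put $q'=p^{\lfloor e/2\rfloor}$ and let $a$ be the largest multiple of $q'$ with $da\le q-c$. Put $\underline y=x_1^a,\dots,x_d^a$. Then $a/q\to1/d$ and $\mm^q\subseteq(\underline y)$.

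Write $h_t(N)$ for the length of the Koszul homology $H_t(\underline y;N)$. The exact triangles $K(f)\to K(fg)\to K(g)$ of Koszul complexes and Roberts' theorem give
$$h_t(R)\le(a/q')^d\,\lambda(H_t(x_1^{q'},\dots,x_d^{q'};R))=o(q^d)\qquad(t\ge1).$$
Put $L_j=\coker F^e(\partial_{j+1})$, $I_j=\im F^e(\partial_j)$ and $H_j=H_j(F^e(G_\bullet))$. We have exact sequences $0\to H_j\to L_j\to I_j\to0$ and $0\to I_j\to F^e(G_{j-1})\to L_{j-1}\to0$. Hence $h_t(L_j)\le\binom dt\lambda(H_j)+h_{t+1}(L_{j-1})+o(q^d)$ for $t\ge1$. Iterating gives
\begin{equation}\label{upper}
h_1(L_{i-1})\le\sum_{j=1}^d\binom dj\lambda(H_{i-j})+o(q^d).
\end{equation}

Let $g=\rk G_{i-1}$ and $\rho=\rk\syz_iM$. The entries of $F^e(\partial_i)$ lie in $(\underline y)$, so $h_0(L_{i-1})=g\,h_0(R)\ge g\,a^de(R)$. The module $L_{i-1}$ is locally free of rank $g-\rho$ on the punctured spectrum, so $\sum_t(-1)^th_t(L_{i-1})=e(\underline y;L_{i-1})=(g-\rho)a^de(R)$. Finally, $\sum_{t\ge2}(-1)^th_t(L_{i-1})\ge0$ by \cite[Chapter IV, Appendix II]{Ser}. Therefore $h_1(L_{i-1})\ge\rho\,a^de(R)$. Combine this with \eqref{upper}, divide by $q^d$, and let $e\to\infty$.
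\end{proof}

\begin{corollary}\label{gap}
In the setting of Theorem~\ref{inequality}, suppose that $\beta_j^F(M,R)<e(R)/(2d)^d$ for $d+1$ consecutive values of $j\ge0$, or that $\depth R>0$ and this holds for $d$ consecutive values. Then $\pd_RM<\infty$.
\end{corollary}

\begin{proof}
If the inequality holds for $i-d\le j\le i-1$, then $\rk\syz_iM<1$, so $\syz_iM$ has finite length. When $\depth R>0$ this forces $\syz_iM=0$. If the inequality also holds for $j=i$, then $\rk G_i=\rk\syz_iM+\rk\syz_{i+1}M=0$.
\end{proof}

\section{Modules on which the generic complex is exact}\label{exact}

We return to the notation of Section~\ref{background}. For $\sigma\in X^\circ$, the \emph{line} $D_\sigma$ is the ring $k[x]$, made into a graded $U$-algebra by $\phi_\bullet\mapsto x\sigma$. For $0\le i\le n+1$ we have $\cH_i(D_\sigma)=Z_i(\sigma)$, concentrated in degree zero. We work with a finite set $\Sigma\subset X^\circ$, and a \emph{sum of lines} means a finite direct sum of modules $D_\sigma$ with $\sigma\in\Sigma$. Repetitions are allowed. For given $n$ and $r$, we will impose three conditions on $\Sigma$, each of which persists when $\Sigma$ is enlarged.

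\begin{definition}
A finitely generated $U$-module $L$ is a source if the natural map $\cH_i(L)\to W_i\otimes L/\nn L$ is injective for $1\le i\le n+1$. We then put $\alpha(L)=(\dim_k\cH_i(L))_{1\le i\le n+1}$.
\end{definition}

Put $\mathbf r=(r_1,\dots,r_{n+1})$. Direct sums of sources are sources, and a line is a source with $\alpha=2\mathbf r$. The first condition on $\Sigma$ is the conclusion of the next lemma.

\begin{lemma}\label{sources}
Suppose that $r$ is divisible by $3^{n+2}$ and is large in terms of $n$. Then there is a finite set $\Sigma$ with the following property. For every $\tau\in\mathbb Z^{n+1}$ there are a sum of lines $J$, a source $L$ with $xJ\subseteq L\subseteq J$, and an integer $a\ge0$ such that $\alpha(L)=\tau+a\mathbf r$.
\end{lemma}

\begin{proof}
Let $\varepsilon\in\mathbb Z^{n+1}$ be zero, a coordinate vector, or the negative of a coordinate vector. By interpolation at $1,\dots,n+2$, choose an integer-valued polynomial $\omega$ of degree at most $n+1$ with $(-1)^i(\omega(i)-\omega(i+1))=\varepsilon_i$ for $1\le i\le n+1$. Put
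$$v_t=2^{t+n+3}3^{-n-2}r+(-1)^t\omega(t)\qquad(|t|\le n+2).$$
There are finitely many $\varepsilon$, so for large $r$ all the $v_t$ are nonnegative integers.

Let $K$ be the Koszul complex on the variables of $k[y_1,\dots,y_{n+3}]$. Let $(Q,\partial)$ be the direct sum, over $t$, of $v_t$ copies of $K$ shifted to begin at the $t$th spot. The $(n+2)$nd difference of $\omega$ is zero, so
$$\rk\partial_i=\sum_{j=0}^{n+2}\binom{n+2}jv_{i-1-j}=r_i\qquad(1\le i\le n+3).$$
Thus $Q_i=W_i\otimes k[y]$ for $1\le i\le n+2$. Compose $\partial_1$ with a general constant map $Q_0\to W_0\otimes k[y]$. This preserves its rank, and hence its kernel. Evaluating at a general point now gives an element of $X^\circ$. Choose $\nu$ such points, enough that no nonzero quadratic form vanishes at all of them, and put the resulting complexes in $\Sigma$. Let $J_\varepsilon$ be the sum of these $\nu$ lines, and let $L_\varepsilon=k\cdot(1,\dots,1)+xJ_\varepsilon$.

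Let $1\le i\le n+1$. In degree zero, $\cH_i(L_\varepsilon)$ is the space of constant cycles in $Q_i$, which has dimension $v_i$. In degree one, the cycles have dimension $\nu r_{i+1}$ and the boundaries have dimension $\dim W_{i+1}-v_{i+1}=3r_{i+1}-v_{i+1}$. There is no homology in higher degrees. A cycle of degree one lying in $W_i\otimes\nn L_\varepsilon$ is the evaluation of a vector $z\in Q_i$ of linear forms. By the choice of the points $\partial z=0$, so $z$ is the boundary of a constant vector. This shows that $L_\varepsilon$ is a source, and that
$$\alpha(L_\varepsilon)_i=v_i+v_{i+1}+(\nu-3)r_{i+1}.$$

Modulo $\mathbb Z\mathbf r$ we get $\alpha(L_\varepsilon)\equiv\theta+\varepsilon$, where $\theta=2^{n+3}3^{-n-1}\mathbf r$ has finite order. These classes generate $\mathbb Z^{n+1}/\mathbb Z\mathbf r$ as a monoid. So some direct sum of the $L_\varepsilon$ has $\alpha=\tau+a\mathbf r$ with $a\in\mathbb Z$. Adding lines makes $a\ge0$.
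\end{proof}

For the rest of the section $r$ is as in Lemma~\ref{sources}. Call a triple $\sigma,\sigma',\sigma''\in X^\circ$ \emph{transversal} if the map
$$Z_j(\sigma)\longrightarrow W_j/Z_j(\sigma')\oplus W_j/Z_j(\sigma'')$$
is bijective for $1\le j\le n+1$. Both sides have dimension $2r_j$. For such a triple, let $\pi_j$ be the projection of $W_j$ onto $Z_j(\sigma)\cap Z_j(\sigma'')$ with kernel $Z_j(\sigma')$. Every idempotent of rank $r_j$ arises in this way. Indeed, decompose $W_j=V_1\oplus V_2\oplus V_3$ into spaces of dimension $r_j$, and take $V_1\oplus V_2$, $V_2\oplus V_3$ and $V_1\oplus V_3$ as the three kernels.

Given $0\ne w\in W_j$ and $0\ne\ell\in W_j^*$, some idempotent $\pi$ of rank $r_j$ has $\ell(\pi w)\ne0$. Finitely many of these idempotents span the same space as all of them. So we may impose the second condition: for all such $j$, $w$ and $\ell$, the set $\Sigma$ contains a transversal triple with $\ell(\pi_jw)\ne0$.

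\begin{proposition}\label{cancel}
Let $N\subseteq N^+$ be $U$-modules such that $N^+/N$ is finite-dimensional and killed by $\nn$. Then there are a sum of lines $J$ and a $U$-module $\widehat N$ with
$$N\oplus x^2J\subseteq\widehat N\subseteq N^+\oplus J,$$
such that $\cH_i(\widehat N)=0$ for every $1\le i\le n$ for which $\cH_i(N)\to\cH_i(N^+)$ is zero.
\end{proposition}

\begin{proof}
Consider the following data: sums of lines $J_0$ and $J_1$, a source $L$ with $xJ_1\subseteq L\subseteq J_1$, and a linear map $f:V\to V'$, where
$$V=L/\nn L,\qquad V'=(N^+\oplus J_0)/(N\oplus xJ_0).$$
For $1\le j\le n+1$, let $\delta_j:W_j\otimes V'\to\cH_{j-1}(N\oplus xJ_0)$ be the connecting map and $T_j$ its image. Let $\Theta_j$ be the composite
$$\cH_j(L)\subseteq W_j\otimes V\xrightarrow{1\otimes f}W_j\otimes V'\xrightarrow{\delta_j}T_j .$$
Each summand $D_\sigma$ of $J_0$ contributes to $T_j$ a summand $W_j/Z_j(\sigma)$, of dimension $r_j$. By Lemma~\ref{sources} there are data with $\dim\cH_j(L)=\dim T_j$ for all $j$. Among these, choose data for which $\sum_j\dim\ker\Theta_j$ is least.

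We claim that every $\Theta_j$ is bijective. Suppose that $\Theta_i$ is not. Choose $0\ne z\in\ker\Theta_i$, and $0\ne\eta\in T_i^*$ vanishing on $\im\Theta_i$. There is $\mu\in V^*$ such that $w=(1\otimes\mu)z$ is nonzero, and there is $v'\in V'$ such that the functional $\ell=\eta\delta_i(-\otimes v')$ on $W_i$ is nonzero. Take a transversal triple in $\Sigma$ with $\ell(\pi_iw)\ne0$. Add $D_\sigma$ to $L$ and to $J_1$, and add $D_{\sigma'}\oplus D_{\sigma''}$ to $J_0$. This adds a basis vector $\mathbf e$ to $V$ and basis vectors $\mathbf e',\mathbf e''$ to $V'$. For $t\in k$, replace $f$ by the map
$$v\mapsto f(v)+\mu(v)\mathbf e'\quad(v\in V),\qquad \mathbf e\mapsto\mathbf e'+\mathbf e''-tv'.$$
The new $\Theta_j$ is a square block matrix
$$\cH_j(L)\oplus Z_j(\sigma)\longrightarrow T_j\oplus\bigl(W_j/Z_j(\sigma')\oplus W_j/Z_j(\sigma'')\bigr)$$
whose lower right block is invertible. Eliminating this block identifies its kernel with that of $\Theta_j+t\Xi_j$, where
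$$\Xi_j(y)=\delta_j\bigl(\pi_j((1\otimes\mu)y)\otimes v'\bigr).$$
For general $t$ we have $\rk(\Theta_j+t\Xi_j)\ge\rk\Theta_j$ for all $j$. Since $\eta\Xi_i(z)=\ell(\pi_iw)\ne0$, the map $\Xi_i$ induces a nonzero map $\ker\Theta_i\to\coker\Theta_i$. So the inequality is strict for $j=i$. This contradicts our choice and proves the claim.

Put $J=J_0\oplus J_1$, and let $\widehat N$ be the fiber product of $N^+\oplus J_0$ and $L$ over $V'$. It contains $N\oplus xJ_0\oplus\nn L$, and hence $N\oplus x^2J$. The connecting maps of
$$0\to N\oplus xJ_0\to\widehat N\to L\to0$$
are the $\Theta_j$. Therefore $\cH_i(\widehat N)\cong\coker\delta_{i+1}$ for $1\le i\le n$. Since $\cH_i(xJ_0)\to\cH_i(J_0)$ is zero, this cokernel is the image of $\cH_i(N)\to\cH_i(N^+)$.
\end{proof}

Let $C=H^0(\widetilde X,\cV)$ be $U$ or one of the $C_j$. Put $\widetilde C=\bigoplus_{\sigma\in\Sigma}\cV|_\sigma\otimes_kD_\sigma$, a sum of lines. Evaluation gives a graded $U$-linear map $\ev:C\to\widetilde C$, which sends a section $f$ of degree $a$ to $(f(\sigma)x^a)_\sigma$. The third condition on $\Sigma$ is that all these maps be injective in degrees at most $r$. It can be met because $X^\circ$ is dense and the graded pieces of $C$ are finite-dimensional. Put
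$$C\langle s\rangle=\ev(C)+x^s\widetilde C .$$

\begin{lemma}\label{truncate}
Let $1\le s<r$. The map $\cH_i(C\langle s+1\rangle)\to\cH_i(C\langle s\rangle)$ is zero for $1\le i\le n$ if $C=U$, and for $1\le i<j$ if $C=C_j$.
\end{lemma}

\begin{proof}
A cycle of degree $a\le s$ is the evaluation of some $z\in W_i\otimes C$. Since $\ev$ is injective in degree $a+1$, the element $z$ is a cycle. It is a boundary by Lemma~\ref{stable}(1). A cycle of degree $a>s$ is the boundary of an element of $W_{i+1}\otimes\widetilde C$ of degree $a-1\ge s$, because lines have homology only in degree zero.
\end{proof}

In the next result it is important that the exponent of $x$ does not depend on $r$ or $\Sigma$.

\begin{proposition}\label{modify}
Let $w\ge1$ and $r>w+2n$. Let $Y^0\supseteq Y^1\supseteq\dots\supseteq Y^n$ be $U$-modules such that $Y^0/Y^n$ is finite-dimensional and killed by $\nn^w$. Suppose that each inclusion $Y^{j+1}\subseteq Y^j$ induces zero on $\cH_1,\dots,\cH_n$. Then there are a sum of lines $J$ and an exact module $E$ with
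$$Y^n\oplus x^{w+2n}J\subseteq E\subseteq Y^0\oplus J.$$
\end{proposition}

\begin{proof}
For $0\le i\le n$ we construct a sum of lines $J_i$ and a module $E_i$ with
$$Y^n\oplus x^{w+2i}J_i\subseteq E_i\subseteq Y^{n-i}\oplus J_i,\qquad\cH_t(E_i)=0\quad(1\le t\le i).$$
Start with $J_0=0$ and $E_0=Y^n$. Given $E_{i-1}$, put
$$E^+=Y^{n-i}\oplus x^{-1}J_{i-1},\qquad Q=E^+/E_{i-1},\qquad s=w+2i-1.$$
Then $Q$ is finite-dimensional and $\nn^sQ=0$. The map $\cH_i(E_{i-1})\to\cH_i(E^+)$ is zero, because it factors through $\cH_i(Y^{n-i+1}\oplus J_{i-1})$. So $\cH_{i+1}(Q)\to\cH_i(E_{i-1})$ is onto.

Let $C=C_{i+1}$, and apply Proposition~\ref{cancel} to $C\langle s+1\rangle\subseteq C\langle s\rangle$. We get a sum of lines $J'$ and a module $\widehat C$ with
$$C\langle s+1\rangle\oplus x^2J'\subseteq\widehat C\subseteq C\langle s\rangle\oplus J'.$$
By Lemma~\ref{truncate}, $\cH_t(\widehat C)=0$ for $1\le t\le i$. Projection gives a map
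$$\widehat C\to C\langle s\rangle/x^s\widetilde C\cong C/C_{\ge s}.$$
Its kernel contains $x^{s+1}(\widetilde C\oplus J')$, and its composite with $\ev:C\to\widehat C$ is the quotient map.

The inclusion $\cR_{i+1}\subseteq W_{i+1}$ is a cycle in $W_{i+1}\otimes C$. By Lemma~\ref{stable}(2), every cycle in $W_{i+1}\otimes Q$ is its image under some map $C/C_{\ge s}\to Q$. So for some $a$ there is a map $\widehat C^{\,a}\to Q$ that is onto on $\cH_{i+1}$ and kills $x^{s+1}(\widetilde C\oplus J')^a$. Let $E_i$ be the fiber product of $E^+$ and $\widehat C^{\,a}$ over $Q$, and let $J_i=x^{-1}J_{i-1}\oplus(\widetilde C\oplus J')^a$. The required inclusions hold because $s+1=w+2i$. In the long exact sequence of $0\to E_{i-1}\to E_i\to\widehat C^{\,a}\to0$, the map $\cH_{i+1}(\widehat C^{\,a})\to\cH_i(E_{i-1})$ is onto. Hence $\cH_t(E_i)=0$ for $1\le t\le i$.
\end{proof}

\section{Finite length modules with prescribed Frobenius Betti numbers}

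Let $A=k[x_1,\dots,x_d]$ and $\fa=(x_1,\dots,x_d)$. We use a theorem of Berkesch, Erman, Kummini and Sam \cite[Theorem 1.1]{BEKS}: any $d$ positive rational numbers are proportional to the ranks of the differentials in the minimal free resolution of a graded $A$-module of finite length. Their statement is local, but the modules in their proof are direct sums of the graded modules with pure resolutions of Eisenbud and Schreyer \cite{ES}.

\begin{lemma}\label{base}
Let $d\ge1$. Let $b_0,\dots,b_{n+2}$ be nonnegative rational numbers with $b_0>0$ and without $d$ consecutive zeros, and let $\rho_1,\dots,\rho_{n+3}$ be positive rational numbers. Then there is a finite left complex $(P,\partial)$ of finitely generated free $A$-modules, with entries in $\fa$ and homology supported at $\fa$, such that $(\dim_kH_i(P))_{i\le n+2}$ is a positive multiple of $(b_i)$ and $(\rk\partial_i)_{i\le n+3}$ is a positive multiple of $(\rho_i)$.
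\end{lemma}

\begin{proof}
Let $T=\{t:b_t>0\}$, and let $m_i$ be the number of $t\in T$ with $i-d\le t\le i-1$. The hypothesis gives $m_i>0$ for $1\le i\le n+3$. Put $\rho_i=1$ for $i>n+3$. For $t\in T$, choose a minimal resolution $P^t$ of a graded module of finite length whose $j$th differential has rank $\kappa\rho_{t+j}/m_{t+j}$ for $1\le j\le d$. By taking direct sums we may use the same $\kappa>0$ for all $t$. Substituting $x_d^a$ for $x_d$ in $P^t$ preserves acyclicity and ranks, and multiplies the length of $H_0(P^t)$ by $a$. So we may assume that these lengths are proportional to the $b_t$. Let $P$ be the direct sum of the $P^t$, with $P^t$ shifted to begin at the $t$th spot.
\end{proof}

Now fix $d\ge2$, $n\ge1$, and nonnegative rational numbers $b_0,\dots,b_n$ with $b_0>0$. Put $b_{n+1}=b_{n+2}=1$ and $\pp_j=(x_{j+1},\dots,x_d)$ for $1\le j\le d$, so that $\pp_d=0$. We treat two cases in parallel.

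In \emph{Case I} the sequence does not have $d$ consecutive zeros. Let $P$ be given by Lemma~\ref{base} with $\rho_i=2^i$.

In \emph{Case II} the sequence does not have $d-1$ consecutive zeros. Let $P'$ be given by Lemma~\ref{base} over $k[x_2,\dots,x_d]$, with the positive numbers $\rho_1=2$ and $\rho_{i+1}=2^{i+1}-\rho_i$. Then $\rk P'_i$ is proportional to $2^{i+1}$ for $0\le i\le n+2$. Let $P$ be the tensor product of $P'$ with the Koszul complex on $x_1$ over $A$. Then $P_i=(P'_i\oplus P'_{i-1})\otimes A$ and $H_i(P)=H_i(P')$. Modulo $\pp_1$, the differential of $P$ is $\pm x_1$ times the identity of the summand $P'_{i-1}$.

In both cases the ranks of the differentials of $P$ are proportional to $2^i$ for $i\le n+3$. The homology of $P$ is supported at $\fa$. So by the Artin--Rees lemma there is $c\ge1$ such that $\fa^{t+c}N\subseteq\fa^tN$ induces zero on $H_*(P\otimes-)$ for all $t\ge0$, whenever $N$ is one of $\pp_1,A/\pp_2,\dots,A/\pp_d$. Put
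$$u=nc+2n .$$
Replacing $P$ by a direct sum of copies of itself does not change $c$. We may therefore assume that the ranks are $r_i=2^ir$, where $r>2u$ and $r$ is as in Lemma~\ref{sources}. Identify $P_i$ with $W_i\otimes A$ for $i\le n+2$. Then choose $\Sigma$ as in Section~\ref{exact}, and put $D=\prod_{\sigma\in\Sigma}D_\sigma$.

We next define a $U$-algebra $B$, ideals $\fb$ and $\pp$, and a $B$-module $Y_0$. In Case I, put
$$B=A\times D,\qquad\fb=\fa\times xD,\qquad\pp=A\times0,\qquad Y_0=0 .$$
In Case II, write $x=x_1$. The differential of $P$ modulo $\pp_1$ is $x\sigma^0$ for some $\sigma^0\in X^\circ$. Choose distinct $z_\sigma\in k$ for $\sigma\in\Sigma$. By interpolation, choose $g=(g_i)$ with $g_i\in\operatorname{End}(W_i)[z]$, such that each $g(z_\sigma)$ is invertible and carries $\sigma^0$ to $\sigma$. Let
$$B=k[x_1,\dots,x_{d-1},z]\bigl[1/\textstyle\prod_i\det g_i\bigr].$$
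This domain is flat over $A$ via $x_d\mapsto\prod_\sigma(z-z_\sigma)$. Make it a $U$-algebra by $\phi_i\mapsto g_{i-1}\partial_ig_i^{-1}$, so that $W_\bullet\otimes B\cong P_{\le n+2}\otimes_AB$. Put
$$\fb=\fa B,\qquad\pp=\pp_1B,\qquad Y_0=\bigoplus_{j=2}^dB/\pp_jB .$$
In both cases $B/\pp=D$ as $U$-algebras, $\fb D=xD$, $\nn B\subseteq\fb$, and $B/\fb$ is finite-dimensional. Also $\fb^t\cap\pp\subseteq\fb^{t-1}\pp$ for $t\ge1$. Write $\overline U$ for the image of $U$ in $B$.

\begin{proposition}\label{lattice}
There are a sum of lines $J$ and an exact $U$-module $E$ such that, for $Y=Y_0\oplus J$,
\begin{equation}\label{sandwich}
(\overline U+\fb^{2u})\oplus\fb^uY\ \subseteq\ E\ \subseteq\ (\overline U+\fb^u)\oplus Y .
\end{equation}
\end{proposition}

\begin{proof}
By the choice of $c$, and by flatness in Case II, Proposition~\ref{modify} applies to $Y^j=\fb^{jc}(\fb^u\pp\oplus Y_0)$ with $w=nc$. It gives a sum of lines $J'$ and an exact module $E'$ with
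$$\fb^{u+nc}\pp\oplus\fb^{nc}Y_0\oplus x^uJ'\subseteq E'\subseteq\fb^u\pp\oplus Y_0\oplus J'.$$
Put $s=u+nc+1$, so that $s+1\le2u<r$. For $t=s$ and $t=s+1$, let
$$N_t=\overline U+\fb^t+E'\subseteq B\oplus Y_0\oplus J'.$$
The projection to $B/\pp=D$ maps $N_t$ onto $U\langle t\rangle$, and we claim that its kernel is $E'$. Suppose that $f\in U$, $b\in\fb^t$ and $\bar f+b\in\pp$. Then $\ev(f)\in x^tD$. Since $\ev$ is injective in degrees below $t$, we get $f\in\nn^t$. Hence $\bar f+b\in\fb^t\cap\pp\subseteq\fb^{u+nc}\pp\subseteq E'$, as claimed.

As $E'$ is exact, $\cH_i(N_s)$ embeds in $\cH_i(U\langle s\rangle)$ for $1\le i\le n$. Lemma~\ref{truncate} now shows that $\cH_i(N_{s+1})\to\cH_i(N_s)$ is zero for these $i$. Proposition~\ref{cancel} gives a sum of lines $J''$ and an exact module $E$ with $N_{s+1}\oplus x^2J''\subseteq E\subseteq N_s\oplus J''$. Take $J=J'\oplus J''$.
\end{proof}

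The purpose of $Y_0$ is to absorb the lines in Case II.

\begin{lemma}\label{absorb}
In Case II there are a nonzero ideal $Y$ of $B$ and an exact $U$-module $E\subseteq B\oplus Y$ satisfying \eqref{sandwich}.
\end{lemma}

\begin{proof}
Call a finitely generated $B$-module $Y$ \emph{admissible} if some exact $E$ satisfies \eqref{sandwich}. Suppose that $Y=Y_1\oplus Y_2\oplus Y_3$ is admissible. For $\xi\in\ext^1_B(Y_2,Y_1)$, write $Y_\xi$ for the middle term of the extension. We claim that $Y_{x^m\xi}\oplus Y_3$ is admissible for $m\gg0$.

Put $F=Y_1\oplus Y_\xi\oplus Y_3$, and define injections $Y_1\to F$ by
$$\iota(y)=(0,y,0),\qquad\iota'(y)=(-x^my,y,0).$$
Their cokernels are $Y$ and $Y'=Y_{x^m\xi}\oplus Y_3$. Let $\widetilde E\subseteq B\oplus F$ be the preimage of $E$. It contains $\iota(Y_1)$ and $\fb^uF$. So for $m\ge u$ it contains $\iota'(Y_1)$, and $\widetilde E/\iota'(Y_1)$ satisfies \eqref{sandwich} for $Y'$. The difference $\iota-\iota'$ factors as
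$$Y_1\xrightarrow{x^{m-u}}Y_1\xrightarrow{x^u}\widetilde E .$$
The modules $\cH_0(Y_1),\dots,\cH_n(Y_1)$ are killed by a power of $\fb$. Hence, for $m\gg0$, the maps $\iota$ and $\iota'$ induce the same map $\cH_i(Y_1)\to\cH_i(\widetilde E)$ for $0\le i\le n$. Since $\widetilde E/\iota(Y_1)=E$ is exact, the long exact sequences show that $\widetilde E/\iota'(Y_1)$ is exact. This proves the claim.

For $j<d$ we have $B/\pp_jB=\prod_\sigma B_{\sigma,j}$, where $B_{\sigma,j}=k[x_1,\dots,x_j]$ is the factor on which $z=z_\sigma$. Put $B_{\sigma,d}=B$ for all $\sigma$. The admissible module of Proposition~\ref{lattice} is a direct sum of torsion-free modules of rank one over these domains, and every $B_{\sigma,j}$ with $j\ge2$ occurs. Take a summand $Y_2$, over $B_{\sigma,j}$, with $j$ least. If $j<d$, take a summand $Y_1$ over $B'=B_{\sigma,j+1}$. We have $B_{\sigma,j}=B'/\mathfrak q$, where $B'_{\mathfrak q}$ is a discrete valuation ring and $x\notin\mathfrak q$. Choose $\xi\in\ext^1_{B'}(Y_2,Y_1)$ that is nonzero at $\mathfrak q$. The associated primes of the $B'$-module $Y_{x^m\xi}$ are among $0$ and $\mathfrak q$. Its localization at $\mathfrak q$ is a nonsplit extension of the residue field by $B'_{\mathfrak q}$, hence is free. So $Y_{x^m\xi}$ is torsion-free of rank one over $B'$.

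By the claim we may replace $Y_1\oplus Y_2$ by this module. Repeating the step removes all summands with $j<d$. What remains is one torsion-free $B$-module of rank one, which is isomorphic to an ideal.
\end{proof}

\begin{theorem}\label{realization}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\ge2$. Let $b_0,\dots,b_n$ be nonnegative rational numbers with $b_0>0$ and without $d$ consecutive zeros. Then there are a reduced $d$-dimensional local ring $R$, essentially of finite type over $k$, an $R$-module $M$ of finite length with $\pd_RM=\infty$, and a rational number $\kappa>0$ such that
$$\beta_i^F(M,R)=\kappa\,b_i\qquad(0\le i\le n).$$
If the sequence does not have $d-1$ consecutive zeros, then $R$ can be chosen to be a domain.
\end{theorem}

\begin{proof}
After appending a $1$ to the sequence, we may assume that $n\ge1$ and $b_n>0$. The formula for $\beta_n^F$ will then imply $\pd_RM=\infty$, by \cite{PS}. We use Case I for the first assertion and Case II for the second. Take $Y$ and $E$ from Proposition~\ref{lattice} in Case I, and from Lemma~\ref{absorb} in Case II.

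We make $S=B\oplus Y$ into a $B$-algebra. In Case I, $Y=\bigoplus_aD_{\sigma(a)}$ is a sum of lines. Let $S$ be the subring of $B\times\prod_aD_{\sigma(a)}$ that is the direct sum of the diagonal copy of $B$ and the ideal $\bigoplus_ax^uD_{\sigma(a)}\cong Y$. It is reduced. In Case II, let
$$S=B\oplus Yt\subseteq B[t]/(t^2-x^{2u+1}).$$
It is a domain, since $x$ is not a square in the fraction field of $B$. In both cases $Y\cdot Y\subseteq\fb^{2u}\oplus\fb^uY$.

By \eqref{sandwich}, $E=\overline U+(E\cap(\fb^u\oplus Y))$, and the product of any two elements of $\fb^u\oplus Y$ lies in $E$. Since $E$ is a $U$-module, it is a subring of $S$. It has finite codimension in $S$, so it is a finitely generated $k$-algebra by the Artin--Tate lemma. The ideal $\mm=E\cap(\fb\oplus Y)$ has residue field $k$, and the primes of $S$ over $\mm$ are those containing $\fb$. Hence $R=E_\mm$ has dimension $d$. It is reduced, and it is a domain in Case II.

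Let $G_\bullet=W_\bullet\otimes R$ and $M=H_0(G_\bullet)$. The module $\cH_0(S)=\cH_0(E)\otimes_ES$ is killed by a power of $\fb$, so $M$ has finite length. Since $E$ is exact, $G_{n+1}\to\dots\to G_0$ is the beginning of a free resolution of $M$. Thus $G_\bullet$ computes $\beta_i^F(M,R)$ for $i\le n$. As $S/E$ is finite-dimensional,
$$\beta_i^F(M,R)=\lim_{e\to\infty}q^{-d}\dim_kH_i\bigl(F^e(W_\bullet\otimes B)\otimes_B(B\oplus Y)\bigr)\qquad(0\le i\le n).$$
Frobenius is flat on $A$, so $\dim_kH_i(F^e(P))=q^d\dim_kH_i(P)$. In Case I, each line contributes only $qr_{i+1}$ to the dimension on the right, and the limit is $\dim_kH_i(P)$. In Case II, $B$ is flat over $A$ and $\dim_kB/\fb=|\Sigma|$, so $B$ contributes $|\Sigma|\dim_kH_i(P)$ to the limit. The ideal $Y$ contributes the same amount, by Seibert's theorem at the maximal ideals containing $\fb$. In both cases Lemma~\ref{base} shows that the result is a positive multiple of $(b_i)$.
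\end{proof}

Both hypotheses on the sequence in the first assertion are necessary. Theorem~\ref{inequality} with $i=1$ gives $\beta_0^F(M,R)>0$ for $M\ne0$, and Corollary~\ref{gap} excludes $d$ consecutive zeros.

Say that a set $Z$ \emph{detects finite projective dimension} over $R$ if every $R$-module $M$ of finite length with $\beta_i^F(M,R)=0$ for all $i\in Z$ has $\pd_RM<\infty$.

\begin{corollary}\label{answer}
Let $d\ge1$, let $k$ be an algebraically closed field of characteristic $p>0$, and let $Z$ be a finite set of positive integers. The following are equivalent.
\begin{enumerate}
\item $Z$ contains $d$ consecutive integers.
\item $Z$ detects finite projective dimension over every $d$-dimensional local ring of characteristic $p$ and positive depth.
\item $Z$ detects finite projective dimension over every reduced $d$-dimensional local ring essentially of finite type over $k$.
\item $Z$ detects finite projective dimension over every $d$-dimensional Noetherian local domain of characteristic $p$.
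\end{enumerate}
\end{corollary}

\begin{proof}
Corollary~\ref{gap} gives $(1)\Rightarrow(2)$, and (2) implies (3) and (4). Suppose that (1) fails. If $d=1$, then $Z$ is empty, and the residue field of a cusp contradicts (3) and (4). Let $d\ge2$. Choose $n$ with $Z\subseteq[1,n]$, and put $b_i=0$ for $i\in Z$ and $b_i=1$ otherwise. The pair $R,M$ of Theorem~\ref{realization} contradicts (3). Lech \cite{Le} proved that a complete local ring of positive depth containing a field is the completion of a Noetherian local domain. Apply this to $\widehat R$. Completion does not affect finite length modules, their projective dimensions, or their Frobenius Betti numbers. So (4) fails as well.
\end{proof}

Over arbitrary local rings, Corollaries~\ref{gap} and~\ref{answer} decide every finite $Z$ except those whose longest run of consecutive integers has length exactly $d$. Over domains essentially of finite type over $k$, Corollary~\ref{gap} and Theorem~\ref{realization} decide every finite $Z$ except those whose longest run has length exactly $d-1$. Our construction controls only finitely many spots of a resolution, and the rings it produces are not Cohen--Macaulay.

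\begin{question}\label{open}
Which sets $Z$ detect finite projective dimension in these two borderline cases? Which infinite sets do? Is there a bound, depending only on $d$, for the number of vanishing Frobenius Betti numbers of a finite length module of infinite projective dimension over a $d$-dimensional Cohen--Macaulay ring?
\end{question}

\end{document}
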